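\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\IGr}{\mathbf{IGr}}
\newcommand{\IKal}{\mathbf{IKal}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\nnormal}{nonnormal}

\begin{document}
\title{Equations and Singularities of Isotropic Kalman Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

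\begin{abstract}
  Let $W$ be a nonzero isotropic subspace of a complex symplectic vector space $V$.
  The elements of $\fsp(V)$ that preserve some isotropic subspace of a given dimension containing $W$ form an isotropic Kalman variety.
  Gondi, Kumar, and Pal found set theoretic equations for these varieties and showed that each is both the singular and the nonnormal locus of the next.
  We give short, elementary proofs of both theorems.
  The equations express that one Krylov subspace is isotropic and of bounded dimension.
  Nonnormality is detected by one function, the trace on the invariant subspace, so Zariski's main theorem is not needed.
\end{abstract}
\maketitle

\section{Introduction}

Kalman varieties parametrize linear operators with an invariant subspace in special position relative to a fixed subspace.
Their symplectic version was introduced by Gondi, Kumar, and Pal \cite{GKP}.
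Take a complex symplectic space $V$ of dimension $2(n+r)$ and an isotropic subspace $W$ of dimension $r$, and write $W^\perp = L \oplus W$, so that $L$ is symplectic of dimension $2n$.
For $0 \leq m \leq n$, the isotropic Kalman variety is
\begin{equation*}
  \IKal(m) = \{ \varphi \in \fsp(V) \mid \exists\, U \supseteq W \text{ isotropic},\ \dim U = m+r,\ \varphi(U) \subseteq U \},
\end{equation*}
with its reduced structure.
We put $\IKal(-1) = \varnothing$.
The purpose of this paper is to simplify the proofs of the two main theorems of \cite{GKP}, which are Theorems~1.1 and~1.2 there.

The first gives equations.
As in \cite{GKP}, use the decomposition $V = L \oplus W \oplus W^*$ to cut $\varphi$ into blocks, and form the type C reduced Kalman matrix $\Theta$:
\begin{equation}
  \label{eq:blocks}
  \varphi =
  \begin{bmatrix}
    A_0 & A_1 & B_0 \\
    A_2 & A_3 & B_1 \\
    C_0 & C_1 & D_0
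  \end{bmatrix},
  \qquad
  \Theta =
  \begin{bmatrix}
    C_0 \\ C_0A_0 \\ \vdots \\ C_0A_0^{2n-1}
  \end{bmatrix}
  \colon L \to (W^*)^{\oplus 2n}.
\end{equation}

\begin{theorem}[Theorem~\ref{t:equations}]
  An element $\varphi \in \fsp(V)$ lies in $\IKal(m)$ exactly when $C_1 = 0$, $C_0A_0^kA_1 = 0$ for $0 \leq k \leq 2n-1$, and all minors of $\Theta$ of size $m+1$ are zero.
\end{theorem}

The second locates the singularities.

\begin{theorem}[Theorem~\ref{t:loci}]
  For $r \geq 1$ and $0 \leq m \leq n$,
  \begin{equation*}
    \nnormal(\IKal(m)) = \sing(\IKal(m)) = \IKal(m-1).
  \end{equation*}
\end{theorem}

The condition $r \geq 1$ is implicit in \cite{GKP} and cannot be dropped; see Remark~\ref{r:hypotheses}.

\medskip

Here is how the arguments differ from the original ones.
In \cite[\S4.2]{GKP}, the equations are derived from the type A Kalman matrix of $W^\perp$, by means of the radical of its kernel and three lemmas on invariant isotropic and coisotropic subspaces.
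We work instead with the Krylov subspace
\begin{equation}
  \label{eq:krylov}
  K = K(\varphi) = A_1W + A_0A_1W + \dots + A_0^{2n-1}A_1W \subseteq L.
\end{equation}
Membership in $\IKal(m)$ means that $C_1 = 0$ and that $K$ is isotropic of dimension at most $m$.
The identity $\ker\Theta = K^\perp$ turns this into the equations.

The proof of nonnormality in \cite[\S4.6]{GKP} determines the fiber of a desingularization over a general point of $\IKal(m-1)$ and then invokes the connectedness form of Zariski's main theorem.
We use only the definition of normality.
The trace of $A_0$ on $K$ defines a rational function on $\IKal(m)$, and it is integral because it is a sum of eigenvalues.
Over a general point of $\IKal(m-1)$ it takes two different values $t \pm \lambda$, so each of its denominators vanishes on $\IKal(m-1)$.
Away from $\IKal(m-1)$, the map $\varphi \mapsto K(\varphi)$ inverts the desingularization explicitly, which gives birationality and smoothness at once.
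No result about Kalman varieties, of any type, is assumed.

\medskip

The subspace $K$ comes from control theory: it is the controllable subspace of the pair $(A_0,A_1)$, and $\ker\Theta = K^\perp$ is an instance of Kalman's duality between controllability and observability \cite{Kal}.
Similar identities for linear quantum systems appear in the work of Zhang, Grivopoulos, Petersen, and Gough \cite{ZGPG}.
Ottaviani and Sturmfels \cite[Theorems~4.4 and~4.5]{OS} proved the type A models of both theorems, also using Zariski's main theorem.
Sam \cite{Sam} and Huang \cite{Hua} went on to study the ideals and syzygies in type A.

We keep the incidence variety of \cite{OS,GKP}, together with their insight that nonnormality is caused by the nonuniqueness of the invariant subspace.
The source of integral functions is also a known one.
An invariant subspace factors the characteristic polynomial, and this is how factorization rings enter Grothendieck--Springer theory in the work of Sam and Snowden \cite{SS}.
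Up to sign, our trace is a coefficient of such a factor.
The further results of \cite{GKP} on resolutions and rational singularities, and the exact sequence conjectured there, are not treated here.

\subsection*{Outline}
\begin{enumerate}
\item[\S\ref{sec:prelim}]
  We record one lemma on eigenvectors and two identities between the blocks of $\varphi$.
\item[\S\ref{sec:geom}]
  We describe $\IKal(m)$ in terms of $K$ (Proposition~\ref{p:set}).
  From this we obtain the equations (Theorem~\ref{t:equations}), the desingularization (Proposition~\ref{p:desing}), and the nonnormal and singular loci (Theorem~\ref{t:loci}).
\item[\S\ref{sec:lagrangian}]
  We specialize to $m = n$ and write out the trace in the smallest example.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

The symplectic form is written $\langle\cdot,\cdot\rangle$, and $\fsp(V)$ consists of the operators satisfying $\langle \varphi u, v\rangle = -\langle u, \varphi v\rangle$.
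For a subspace $T \subseteq L$, the complement $T^\perp$ is always taken inside $L$.
If $A \in \fsp(L)$ preserves $T$, then it preserves $T^\perp$.

\subsection{Invariant isotropic subspaces}
The following is the usual step in triangularizing an element of $\fsp(L)$ (compare \cite[\S4.2]{GKP}), with the traces recorded.

\begin{lemma}
  \label{l:step}
  Let $A \in \fsp(L)$ preserve an isotropic subspace $T$ with $\dim T < n$.
  Then there are an eigenvalue $\lambda$ of $A$ and $A$-invariant isotropic subspaces $R_+, R_- \supseteq T$ of dimension $\dim T + 1$ such that
  \begin{equation*}
    \tr(A|_{R_\pm}) = \tr(A|_T) \pm \lambda.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\lambda$ be an eigenvalue of the operator induced by $A$ on the nonzero symplectic space $T^\perp/T$.
  The form identifies this operator with the negative of its transpose, so $-\lambda$ is an eigenvalue too.
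  Lift eigenvectors for $\pm\lambda$ to $v_\pm \in T^\perp$ and take $R_\pm = T \oplus \bC v_\pm$.
\end{proof}

\subsection{Block decomposition}
In \eqref{eq:blocks}, $W^*$ denotes an isotropic subspace of $V$ that is orthogonal to $L$ and perfectly paired with $W$.
For $x,y \in L$ and $w \in W$, the condition $\varphi \in \fsp(V)$ gives
\begin{equation}
  \label{eq:adjoint}
  \langle A_0x, y\rangle = -\langle x, A_0y\rangle,
  \qquad
  \langle C_0x, w\rangle = -\langle x, A_1w\rangle.
\end{equation}
Conversely, any $A_0 \in \fsp(L)$ and $A_1 \colon W \to L$ are blocks of an element of $\fsp(V)$ with $C_1 = 0$: define $C_0$ by \eqref{eq:adjoint} and set the other six blocks to zero.

\section{Geometry of isotropic Kalman varieties}
\label{sec:geom}

\subsection{Description by Krylov subspaces}
By the Cayley--Hamilton theorem, the subspace $K$ of \eqref{eq:krylov} is the smallest $A_0$-invariant subspace of $L$ containing $A_1W$.

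An isotropic subspace of $V$ containing $W$ lies in $L \oplus W$, so it has the form $R \oplus W$ with $R \subseteq L$ isotropic.
Thus $\varphi \in \IKal(m)$ if and only if $\varphi$ preserves $R \oplus W$ for some $R$ in the Grassmannian $\IGr(m,L)$ of $m$-dimensional isotropic subspaces of $L$.

\begin{proposition}
  \label{p:set}
  Let $\varphi \in \fsp(V)$ and let $R \subseteq L$ be isotropic.
  \begin{enumerate}
  \item
    $\varphi$ preserves $R \oplus W$ if and only if $C_1 = 0$, $A_0R \subseteq R$, and $K \subseteq R$.
  \item
    $\varphi \in \IKal(m)$ if and only if $C_1 = 0$ and $K$ is isotropic of dimension at most $m$.
  \end{enumerate}
  In particular, $\IKal(m-1) \subseteq \IKal(m)$.
\end{proposition}

\begin{proof}
  By \eqref{eq:blocks}, $\varphi$ preserves $R \oplus W$ if and only if
  \begin{equation*}
    C_1 = 0, \qquad A_0R \subseteq R, \qquad A_1W \subseteq R, \qquad C_0R = 0.
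  \end{equation*}
  Since $R$ is isotropic, the third condition implies the fourth by \eqref{eq:adjoint}.
  Given the second, the third is equivalent to $K \subseteq R$.
  This proves (1) and the forward implication of (2).
  For the converse, apply Lemma~\ref{l:step} repeatedly to enlarge $K$ to an $A_0$-invariant $R \in \IGr(m,L)$, and use (1).
\end{proof}

\subsection{Defining equations}

\begin{theorem}
  \label{t:equations}
  An element $\varphi \in \fsp(V)$ lies in $\IKal(m)$ exactly when $C_1 = 0$, $C_0A_0^kA_1 = 0$ for $0 \leq k \leq 2n-1$, and all minors of $\Theta$ of size $m+1$ are zero.
  In particular, $\IKal(m)$ is closed.
\end{theorem}

\begin{proof}
  By \eqref{eq:adjoint},
  \begin{equation*}
    \langle C_0A_0^kx, w\rangle = (-1)^{k+1}\langle x, A_0^kA_1w\rangle
    \qquad (x \in L,\ w \in W),
  \end{equation*}
  so $\ker\Theta = K^\perp$.
  Hence $\rank\Theta = \dim K$, and the minors vanish if and only if $\dim K \leq m$.
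  The equations $C_0A_0^kA_1 = 0$ say that $\Theta A_1 = 0$, that is, $A_1W \subseteq K^\perp$.
  As $K^\perp$ is $A_0$-invariant, this is equivalent to $K \subseteq K^\perp$.
  Now apply Proposition~\ref{p:set}(2).
\end{proof}

\subsection{Desingularization}
Consider the incidence variety
\begin{equation*}
  Z = \{ (R,\varphi) \in \IGr(m,L) \times \fsp(V) \mid \varphi(R \oplus W) \subseteq R \oplus W \}
\end{equation*}
and its surjection $\pi \colon Z \to \IKal(m)$.
The connected group $\Sp(L) \subseteq \Sp(V)$ acts on $Z$, and acts transitively on $\IGr(m,L)$.
So $\IGr(m,L)$ is smooth and irreducible, and the linear conditions on $\varphi$ have constant rank, which makes $Z$ a vector bundle over it.
Therefore $Z$ is smooth and irreducible, and $\IKal(m)$ is irreducible.

\begin{proposition}
  \label{p:desing}
  Let $r \geq 1$ and $0 \leq m \leq n$, and put $\mathcal{U} = \IKal(m) \setminus \IKal(m-1)$.
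  \begin{enumerate}
  \item
    The map $\pi^{-1}(\mathcal{U}) \to \mathcal{U}$ is an isomorphism.
  \item
    The open subsets $\mathcal{U}$ and $\{\det A_0 \neq 0\}$ of $\IKal(m)$ are dense.
  \end{enumerate}
  In particular, $\pi$ is birational.
\end{proposition}

\begin{proof}
  (1) If $\varphi \in \mathcal{U}$, Proposition~\ref{p:set} shows that $\dim K(\varphi) = m$ and that $(K(\varphi),\varphi)$ is the only point of $Z$ over $\varphi$.
  Near any point of $\mathcal{U}$, some fixed $m$ columns of the polynomial matrix
  $\begin{bmatrix} A_1 & A_0A_1 & \cdots & A_0^{2n-1}A_1 \end{bmatrix}$
  form a basis of $K(\varphi)$.
  So the inverse map $\varphi \mapsto (K(\varphi),\varphi)$ is a morphism.

  (2) By irreducibility, it is enough to find one point in both sets.
  Choose a symplectic basis $e_{\pm 1}, \dots, e_{\pm n}$ of $L$, with $e_i$ paired with $e_{-i}$.
  Take $\varphi$ with $C_1 = 0$, with $A_0e_j = je_j$ for $j = \pm 1, \dots, \pm n$, and with $A_1W = \Span(e_1 + \dots + e_m)$; the last choice is possible as $r \geq 1$.
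  Then $A_0$ is invertible, and $K = \Span(e_1,\dots,e_m)$ by the Vandermonde determinant.
  Hence $\varphi \in \mathcal{U}$ by Proposition~\ref{p:set}(2).
\end{proof}

\subsection{Nonnormal and singular loci}

\begin{theorem}
  \label{t:loci}
  For $r \geq 1$ and $0 \leq m \leq n$,
  \begin{equation*}
    \nnormal(\IKal(m)) = \sing(\IKal(m)) = \IKal(m-1).
  \end{equation*}
\end{theorem}

\begin{proof}
  Write $Y = \IKal(m)$.
  Smooth points are normal, and $\mathcal{U}$ is smooth by Proposition~\ref{p:desing}(1), so
  \begin{equation*}
    \nnormal(Y) \subseteq \sing(Y) \subseteq \IKal(m-1).
  \end{equation*}
  It remains to show, for $m \geq 1$, that a normal point $\varphi_0$ of $Y$ lies outside $\IKal(m-1)$.

  On $Z$, the block $A_0$ acts on the tautological bundle with fiber $R$, so
  \begin{equation*}
    \tau(R,\varphi) = \tr(A_0|_R)
  \end{equation*}
  is a regular function on $Z$.
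  Since $\pi$ is birational, $\tau$ belongs to the function field of $Y$.
  When $A_0$ acts on $\bigwedge^m L$ as a derivation, it has eigenvalue $\tau$ on the line $\bigwedge^m R$.
  The characteristic polynomial of this action is thus a monic equation for $\tau$ over $\bC[Y]$.
  By normality, $\tau$ lies in the local ring of $Y$ at $\varphi_0$.
  In other words, there are $f,g \in \bC[Y]$ with $g(\varphi_0) \neq 0$ such that
  \begin{equation}
    \label{eq:fraction}
    f(\varphi) = g(\varphi)\tr(A_0|_R)
  \end{equation}
  on a dense open subset of $Z$, and hence for all $(R,\varphi) \in Z$.

  Now let $\varphi \in \IKal(m-1)$ have $\det A_0 \neq 0$.
  By Proposition~\ref{p:set}(1), $C_1 = 0$ and $K$ lies in an $A_0$-invariant $T \in \IGr(m-1,L)$.
  Lemma~\ref{l:step} provides $R_\pm \supseteq T$ and an eigenvalue $\lambda$ of $A_0$, necessarily nonzero.
  Both $(R_+,\varphi)$ and $(R_-,\varphi)$ lie in $Z$, again by Proposition~\ref{p:set}(1).
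  Subtracting the two instances of \eqref{eq:fraction} gives $2\lambda g(\varphi) = 0$, so $g(\varphi) = 0$.
  Such $\varphi$ are dense in $\IKal(m-1)$ by Proposition~\ref{p:desing}(2), applied to $m-1$.
  So $g$ vanishes on $\IKal(m-1)$, and therefore $\varphi_0 \notin \IKal(m-1)$.
\end{proof}

\begin{remark}
  \label{r:hypotheses}
  If $r = 0$, then $K = 0$ and $\IKal(m) = \fsp(V)$ for all $0 \leq m \leq n$, so Theorem~\ref{t:loci} needs $r \geq 1$.
  On the other hand, $\bC$ can be replaced by any algebraically closed field of characteristic different from $2$.
  The only change is in Proposition~\ref{p:desing}(2), where one takes $A_0e_{\pm j} = \pm a_je_{\pm j}$ for distinct nonzero scalars $a_1,\dots,a_n$.
\end{remark}

\section{Lagrangian Kalman varieties}
\label{sec:lagrangian}

For $m = n$ the minors can be omitted, as shown in \cite[\S5]{GKP}.
This too can be read off from $K$.

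\begin{corollary}
  The variety $\IKal(n)$ is the common zero set of $C_1$ and the matrices $C_0A_0^kA_1$ for $0 \leq k \leq 2n-1$.
\end{corollary}

\begin{proof}
  By the proof of Theorem~\ref{t:equations}, these equations make $K$ isotropic, and then $\rank\Theta = \dim K \leq n$.
\end{proof}

\begin{example}[$\dim L = 2$, $r = 1$]
  Write
  $A_0 = \left[\begin{smallmatrix} a & b \\ c & -a \end{smallmatrix}\right]$ and
  $A_1 = \left[\begin{smallmatrix} x \\ y \end{smallmatrix}\right]$.
  Inside the hyperplane $C_1 = 0$, the variety $\IKal(1)$ is the cubic $cx^2 - 2axy - by^2 = 0$, and $\IKal(0)$ is given by $x = y = 0$.
  The trace function and its monic equation are
  \begin{equation*}
    \tau = \frac{ax+by}{x} = \frac{cx-ay}{y},
    \qquad
    \tau^2 = a^2 + bc.
  \end{equation*}
  For fixed $a,b,c$ with $a^2+bc \neq 0$, the equation describes two lines crossing at $x = y = 0$, namely the eigenlines of $A_0$.
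  The function $\tau$ takes opposite nonzero values on them.
\end{example}

\end{document}
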